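\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,left=28mm,right=28mm,top=30mm,bottom=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\F}{\mathscr F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
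\DeclareMathOperator{\Sq}{Sq}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.4em,itemsep=2pt}

\title[Finite abelian groups on threefolds: a short proof]{Finite abelian groups acting on rationally connected\\ threefolds: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a finite abelian group with invariant factors $d_1,\ldots,d_s$, and let $c(G)=\sum_i(1-1/d_i)$. Loginov proved that, for $n\le3$, the inequality $c(G)\le n$ characterizes the finite abelian groups acting faithfully on rationally connected varieties of dimension $n$. We give a short proof that uses neither K3 surfaces nor anticanonical linear systems nor any earlier classification in dimensions two and three. It rests on a congruence valid in all dimensions: if an abelian $p$-group $G$ acts faithfully on a smooth projective variety $X$ and $c(G)>\dim X$, then $p$ divides $\chi(\OO_X)$. In particular, Loginov's criterion holds for abelian $p$-groups in every dimension.
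\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
All varieties are irreducible and defined over $\CC$. A variety is called rationally connected if its smooth projective models are. The finite abelian groups acting faithfully on rationally connected threefolds were recently determined by Loginov \cite{LogIII}, who expressed the answer through a single invariant.

\begin{definition}
A finite abelian group $G$ has \emph{type} $(d_1,\ldots,d_s)$ if
\[
 G\simeq\ZZ/d_1\ZZ\times\cdots\times\ZZ/d_s\ZZ,\qquad 1<d_1\mid\cdots\mid d_s.
\]
Its \emph{rank} is $\rk G=s$ and its \emph{complexity} is $c(G)=\sum_{i=1}^s(1-1/d_i)$.
\end{definition}

The purpose of this paper is to give a short proof of his main theorem.

\begin{theorem}[{\cite[Theorem~1.2]{LogIII}}]\label{thm:main}
Let $n\in\{1,2,3\}$. A finite abelian group $G$ acts faithfully on some rationally connected variety of dimension $n$ if and only if $c(G)\le n$.
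\end{theorem}

For $n=1$ this is classical, and for $n=2$ it is a reformulation of the classification of Blanc \cite{Blanc}. To our knowledge, the only earlier proof for $n=3$ is the one developed in \cite{Log,LPZ,Lo26,LogIII}. It reduces the problem to a terminal Fano threefold $X$. If $|-K_X|$ is nonempty, one studies an invariant member and uses the computer-assisted classification of finite groups acting on K3 surfaces \cite{BH}. If $|-K_X|$ is empty, one bounds the baskets of singularities and analyzes the surfaces in $|-2K_X|$, which may be Enriques, bielliptic, properly elliptic, or of general type.

Our proof keeps the reduction to Fano varieties and replaces everything that follows it. Its starting point is the next result.

\begin{theorem}\label{thm:congruence}
Let a finite abelian $p$-group $G$ act faithfully on a smooth projective variety $X$. If $c(G)>\dim X$, then $p$ divides $\chi(\OO_X)$.
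\end{theorem}

The closest earlier result is due to Koll\'ar and Zhuang \cite[Proposition~8]{KZ}, who build on the fixed point theorems of Haution \cite{Haution}. If $p\nmid\chi(\OO_X)$ and $s>n=\dim X$, their argument with the denominators of the Todd class gives $d_1\cdots d_{s-n}\le p^{n/(p-1)}$. This agrees with Theorem~\ref{thm:congruence} for groups of exponent $p$, but it allows, for example, the group $(\ZZ/8\ZZ)^4$ in dimension three.

Loginov asks whether Theorem~\ref{thm:main} holds for all $n$ \cite[Question~1.8]{LogIII}. Along the way we answer this for a class of groups containing all abelian $p$-groups.

\begin{corollary}\label{cor:alldim}
Let $G$ be the product of a finite abelian $p$-group and a finite cyclic group, and let $n\ge1$ be arbitrary. Then $G$ acts faithfully on some rationally connected variety of dimension $n$ if and only if $c(G)\le n$.
\end{corollary}

Besides Theorem~\ref{thm:main}, the paper \cite{LogIII} shows that the actions of four groups of complexity three are birationally unique, and deduces that these groups do not act faithfully on rational threefolds. We do not reprove those additional results.

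\subsection*{Idea of the proof}
\emph{One prime at a time.} The Euler characteristic of a $G$-cover is a sum of Euler characteristics of line bundles, indexed by the characters of $G$. When $G$ is a $p$-group, this sum can be computed modulo $p$ by a generating function, and Theorem~\ref{thm:congruence} follows. For an arbitrary finite abelian group $G$ acting on a smooth projective rationally connected variety or on a terminal Fano variety, we deduce that each element of order prime to $p$ fixes pointwise a subvariety $Z$ on which the $p$-primary subgroup $G_p$ acts through a group of complexity at most $\dim Z$. We call such subvarieties \emph{$p$-admissible}. Their existence gives the bound in Corollary~\ref{cor:alldim}.

\emph{Counting reflections.} It remains to treat a $G\QQ$-Fano variety $X$ with $\rk G_p>\dim X$ and $G/G_p$ noncyclic. Admissible subvarieties then force many elements of $G$ to fix divisors pointwise. On the other hand, after a cover, at most $\rk G_\ell+1$ subgroups of a given prime order $\ell$ can do so. There are two cases.
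\begin{enumerate}
\item There is no $p$-admissible subvariety of codimension at least two. A direct count shows that $G$ has type $(3,3,6,6)$, see Proposition~\ref{prop:divisors}.
\item The variety $X$ is a threefold with a $p$-admissible point or curve. Then either $G$ has type $(2,2,d_3,d_4)$, or a plane $\PP^2(\FF_\ell)$ with $\ell$ odd is covered by the six lines joining four points. The latter forces $\ell=3$ and leads to the type $(2,6,6,6)$, see Proposition~\ref{prop:curves}.
\end{enumerate}

\subsection*{Sources of the arguments}
Lemma~\ref{lem:complexity} and Proposition~\ref{prop:existence}, with their short proofs, are due to Loginov \cite[Lemma~3.1 and Proposition~1.7]{LogIII} and are included for completeness. Lemma~\ref{lem:local}(1) is a variant of \cite[Theorem~7.3]{Log}, which we prove directly. The devices in Lemmas~\ref{lem:disjoint} and~\ref{lem:saturation} occur in other forms in \cite[Lemmas~6.1 and~5.3]{LogIII}. The decomposition of an abelian cover into eigensheaves and the pairing of characters with inertia groups are standard \cite{Pardini}. The computation proving Theorem~\ref{thm:congruence} is modeled on the Chevalley--Warning theorem and on Olson's determination of the Davenport constant of a $p$-group \cite{Olson}. Proposition~\ref{prop:fixed} combines the usual localization argument in equivariant $K$-theory \cite{Segal} with a d\'evissage of Euler characteristics as in \cite{ELW}. For surfaces, the holomorphic Lefschetz formula is used modulo $p$ in \cite[\S7.2]{LogIII}.

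\section{Preliminaries}\label{sec:prelim}
In this section, we fix notation, state the standard results that we use, and describe large abelian stabilizers of terminal points.

\subsection{Finite abelian groups}
We write groups multiplicatively. For a finite abelian group $G$ and a prime $p$, we denote by $G_p$ the $p$-primary subgroup, by $G[p]$ the subgroup of elements of order dividing $p$, and by $\Sq(G)$ the subgroup of squares. The group of complex $m$th roots of unity is $\mu_m$. Clearly $c(G)\le\rk G$, and $c(G)\le1$ exactly when $G$ is cyclic or of type $(2,2)$.

\begin{lemma}\label{lem:complexity}
For every subgroup $H$ of a finite abelian group $G$, we have
\[
 \max\{c(H),c(G/H)\}\le c(G)\le c(H)+c(G/H).
\]
\end{lemma}
\begin{proof}
Assume first that $G/H$ is cyclic of order $m$. Let $G$ have type $(d_1,\ldots,d_s)$, and let $(e_1,\ldots,e_s)$ be the type of $H$ padded on the left with ones. For all $p$ and $a$, the rank of the group of $p^a$th powers in $G_p$ exceeds the corresponding rank for $H_p$ by zero or one. This means that $e_1\mid d_1\mid e_2\mid d_2\mid\cdots\mid e_s\mid d_s$. Put $m_i=\prod_{j\le i}d_j/e_j$, so that $m_0=1$, $m_s=m$, and $m_{i-1}\le e_i$. Then
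\[
 0\le\frac1{e_i}-\frac1{d_i}=\frac1{e_i}\Bigl(1-\frac{m_{i-1}}{m_i}\Bigr)\le\frac1{m_{i-1}}-\frac1{m_i}.
\]
Summing gives $0\le c(G)-c(H)\le1-1/m$. In general, we pass from $H$ to $G$ by adding the cyclic factors of $G/H$ one at a time, and obtain $0\le c(G)-c(H)\le c(G/H)$. Finally, $G/H$ is isomorphic to a subgroup of $G$ by duality.
\end{proof}

\subsection{Inertia groups and eigenfunctions}\label{subsec:inertia}
Let a finite abelian group $G$ act faithfully on a variety $X$. The \emph{inertia group} $I_Z$ of a closed subset $Z\subseteq X$ consists of the elements fixing $Z$ pointwise. By Cartan's lemma, the stabilizer of a smooth point acts faithfully and diagonally in suitable analytic coordinates at that point. In particular, fixed loci are smooth at smooth points of $X$. If $Z\not\subseteq\Sing X$ is a subvariety of codimension $k$, then at a general point of $Z$ there are coordinates in which
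\begin{equation}\label{eq:normal}
 Z=\{x_1=\cdots=x_k=0\},\qquad I_Z\subset(\CC^\times)^k,
\end{equation}
where the torus rescales $x_1,\ldots,x_k$. Thus $\rk I_Z\le k$. A \emph{reflection} is a nontrivial element of $G$ that fixes a prime divisor pointwise.

An \emph{eigenfunction} is a nonzero rational function $f$ with $g^*f=\theta(g)f$ for all $g\in G$, where $\theta$ is a character. By Kummer theory, the field $\CC(X)$ is a direct sum of one-dimensional $\CC(X)^G$-eigenspaces, one for each character. If $X$ is normal and projective, then every function with $G$-invariant divisor is an eigenfunction.

\begin{lemma}\label{lem:lifts}
Let a finite abelian group $G$ act faithfully on a normal variety or normal analytic germ $X$ with function field $F$. Let $f$ be an eigenfunction whose divisor is divisible by $m$, and let $X'$ be the normalization of $X$ in $F(t)$, where $t^m=f$. Then $X'\to X$ is \'etale in codimension one, and the lifts of the elements of $G$ to $X'$ form a finite abelian group $G'$ that surjects onto $G$ and satisfies $X'/G'=X/G$.
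\end{lemma}
\begin{proof}
At a general point of any prime divisor, the function $f$ is a unit times an $m$th power, so the cover is unramified there. Since $t^{m|G|}\in F^G$, the field $F(t)$ is the compositum of the two abelian extensions $F$ and $F^G(t)$ of $F^G$. Take $G'=\operatorname{Gal}(F(t)/F^G)$.
\end{proof}

\subsection{$G$-Mori fiber spaces}\label{subsec:facts}
We use the terminology of \cite{KM}. A \emph{$G\QQ$-Fano variety} is a terminal projective variety $X$ with a faithful action of $G$ such that $-K_X$ is ample and every $G$-invariant Weil divisor is $\QQ$-linearly equivalent to a rational multiple of $K_X$. We need the following standard facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:mmp} A rationally connected variety of dimension two or three with a faithful action of a finite group $G$ is equivariantly birational either to a $G\QQ$-Fano variety or to a variety $X$ with an equivariant fibration $X\to B$, where $\dim B>0$ and the general fiber is $\PP^1$ or a smooth del Pezzo surface \cite{PrMMP}.
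\item\label{F:cover} Let $\pi\colon X'\to X$ be a finite surjective morphism of normal varieties with $K_{X'}=\pi^*(K_X+\Delta)$. If $(X,\Delta)$ is klt, then $X'$ is klt. If $\Delta=0$ and $X$ is terminal, then $X'$ is terminal \cite[Proposition~5.20]{KM}. In particular, a normal Galois cover of a smooth variety branched along a simple normal crossing divisor is klt.
\item\label{F:rc} Klt singularities are rational \cite[Theorem~5.22]{KM}, and klt Fano varieties are rationally connected \cite[Theorem~1]{Zhang}. A smooth projective rationally connected variety has $H^i(X,\OO_X)=0$ for $i>0$ \cite[Corollary~IV.3.8]{Kollar}, hence so does a klt one.
\item\label{F:terminal} Terminal varieties are smooth in codimension two \cite[Corollary~5.18]{KM}. The index-one cover $(X^\#,x^\#)$ of a terminal threefold germ $(X,x)$ is smooth or is an isolated hypersurface singularity whose general hyperplane section is Du Val \cite[\S3]{Reid}. Its deck group acts freely outside $x^\#$.
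\end{enumerate}

\subsection{Stabilizers of terminal points}

\begin{lemma}\label{lem:local}
Let a finite abelian group $H$ act faithfully on a terminal threefold $X$ and fix a point $x$. Let $\ell$ be an odd prime.
\begin{enumerate}
\item Suppose that $\rk H_p\ge4$ for a prime $p$. Then $p=2$, $\rk H_2=4$, and $\rk\Sq(H)\le2$. There are four distinct involutions in $H$, each fixing pointwise a prime divisor through $x$. If $H[\ell]$ is noncyclic, then it is generated by two elements, each fixing pointwise a prime divisor through $x$ whose inertia group has even order.
\item If $\rk H_\ell\ge3$, then a subgroup of $H$ of type $(\ell,\ell)$ fixes a curve pointwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the index of $x$. The cover $X^\#$ is obtained by extracting an $r$th root of a local equation of $rK_X$. We may choose $K_X$ to be the divisor of a semi-invariant form and the equation to be an eigenfunction. By Lemma~\ref{lem:lifts}, the lifts of $H$ form an abelian group $\widetilde H$. By \ref{F:terminal}, a subgroup of $\widetilde H$ that fixes a curve pointwise maps injectively to $H$.

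Choose a minimal set of generators $x_i$ of the maximal ideal of $x^\#$ consisting of eigenfunctions. Then $\widetilde H$ is a group of diagonal transformations $t=(t_i)$, and $X^\#$ is either $(\CC^3,0)$ or a hypersurface $\{\phi=0\}\subset(\CC^4,0)$, where $\phi$ is irreducible, semi-invariant, and of multiplicity two. Put $S_i=X^\#\cap\{x_i=0\}$. Each $S_i\cap S_j$ has positive dimension.

(1) Here $X^\#$ is singular and $\mu_p^4\subseteq\widetilde H\subset(\CC^\times)^4$, so $\rk H_p=4$. Since $\phi$ is semi-invariant and is not divisible by any $x_i$, it is a power series in $x_1^p,\ldots,x_4^p$. Hence $p=2$. The series $\phi$ contains a pure power of each $x_i$, since otherwise $X^\#$ would be singular along the $x_i$-axis. It has no cubic terms, and a square plus terms of order at least four never defines a Du Val singularity. So $\phi$ contains at least two of the monomials $x_i^2$. After renumbering, $\phi$ contains $x_1^2,x_2^2,x_3^{2a},x_4^{2b}$ for some $a,b\ge1$, and therefore
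\begin{equation}\label{eq:local}
 t_1^2=t_2^2=t_3^{2a}=t_4^{2b}\qquad\text{for all }t\in\widetilde H.
\end{equation}
It follows that $t\mapsto(t_3,t_4)$ is injective on $\Sq(\widetilde H)$, so $\rk\Sq(H)\le2$. The change of sign of $x_i$ fixes $S_i$ pointwise. Any two of these sign changes fix a common curve, so their images in $H$ are four distinct involutions.

If $H[\ell]$ is noncyclic, then so is $\widetilde H[\ell]\subseteq\Sq(\widetilde H)$, and $(t_3,t_4)$ identifies $\widetilde H[\ell]$ with $\mu_\ell^2$. By \eqref{eq:local}, its elements with $t_3=1$ or $t_4=1$ have $t_1=t_2=1$. Thus $\widetilde H[\ell]$ is generated by an element fixing $S_3$ pointwise and an element fixing $S_4$ pointwise. It fixes $S_3\cap S_4$, so it embeds into $H[\ell]$. This embedding is onto because $H[\ell]\subseteq\Sq(H)$ has rank at most two.

(2) Choose a subgroup $A\subseteq\widetilde H$ of type $(\ell,\ell,\ell)$. If $X^\#$ contains the $x_i$-axis for some $i$, as it does in the smooth case, then this axis is fixed pointwise by the subgroup $\{t\in A: t_i=1\}$ of rank at least two. Otherwise $\phi$ contains a pure power of each variable, so the character of $A$ on $\phi$ is a power of each $t_i$. If it were nontrivial, all four characters $t_i$ of $A$ would have the same kernel, which is absurd. Hence $\phi$ is $A$-invariant. We may assume that $\phi$ contains $x_1^2$ or $x_1x_2$. The stabilizer of this monomial in $\mu_\ell^4$ has order $\ell^3$, so it equals $A$. Thus $A$ contains $\{1\}^2\times\mu_\ell^2$, which fixes $S_3\cap S_4$ pointwise.
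\end{proof}

\section{Complexity and abelian covers}\label{sec:covers}
In this section, the dimension is arbitrary. We construct the required actions and prove Theorem~\ref{thm:congruence} and Corollary~\ref{cor:alldim}.

\subsection{Covers of projective space}

\begin{proposition}\label{prop:existence}
Let $G$ be a finite abelian group and let $n\ge1$. If $c(G)\le n$, then $G$ acts faithfully on a rationally connected variety of dimension $n$.
\end{proposition}
\begin{proof}
We may assume that $G$ is nontrivial, of type $(d_1,\ldots,d_s)$. Take hyperplanes $H_i=\{l_i=0\}$, $0\le i\le s$, in general position in $\PP^n$. Let $\pi\colon X\to\PP^n$ be the normalization in the field generated by the roots $(l_i/l_0)^{1/d_i}$, $1\le i\le s$. The $i$th root gives an extension of degree $d_i$ totally ramified along $H_i$, where the other roots are unramified. So the Galois group is $G$. The ramification index along $H_0$ is $d_s$. Hence $K_X=\pi^*(K_{\PP^n}+\Delta)$ with $\deg\Delta=c(G)+1-1/d_s<n+1$. By \ref{F:cover} and \ref{F:rc}, the variety $X$ is klt Fano and rationally connected.
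\end{proof}

\subsection{The Euler characteristic modulo $p$}

\begin{proof}[Proof of Theorem~\ref{thm:congruence}]
Let $G$ have type $(d_1,\ldots,d_s)$, and put $q=d_s$ and $n=\dim X$. Choose eigenfunctions $t_1,\ldots,t_s$ whose characters have orders $d_1,\ldots,d_s$ and generate the character group. Choose a smooth projective model $Y$ of $\CC(X)^G$ on which the divisors
\[
 \dv(t_i^{d_i})=\sum_{j=1}^N v_{ij}D_j,\qquad 1\le i\le s,
\]
are supported on a simple normal crossing divisor $D_1+\cdots+D_N$. Let $\pi\colon X'\to Y$ be the normalization of $Y$ in $\CC(X)$. It has rational singularities by \ref{F:cover} and \ref{F:rc}, so $\chi(\OO_X)=\chi(\OO_{X'})$.

Let $a=(a_1,\ldots,a_s)$ run over the integer vectors with $0\le a_i<d_i$. For $h\in\CC(Y)$, the function $h\prod_it_i^{a_i}$ is regular over an open subset of $Y$ exactly when its $q$th power, which lies in $\CC(Y)$, is regular there. Hence the decomposition into eigensheaves is
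\begin{equation}\label{eq:eigensheaves}
 \pi_*\OO_{X'}\simeq\bigoplus_a\OO_Y\Bigl(\sum_j\bigl\lfloor\lambda_j(a)/q\bigr\rfloor D_j\Bigr),
 \qquad\lambda_j(a)=\sum_i\frac q{d_i}\,a_iv_{ij}.
\end{equation}
By Riemann--Roch, $\chi(\OO_Y(\sum_jm_jD_j))$ is an integer-valued polynomial in $m_1,\ldots,m_N$ of degree at most $n$. It is therefore an integral linear combination of the products $\prod_j\binom{m_j}{k_j}$ with $\sum_jk_j\le n$. By \eqref{eq:eigensheaves}, it suffices to show that $p$ divides
\[
 S_k=\sum_a\prod_j\binom{\lfloor\lambda_j(a)/q\rfloor}{k_j}\qquad\text{whenever }\sum_jk_j\le n.
\]

If $\lambda=qm+\rho$ with $m\in\ZZ$ and $0\le\rho<q$, then $(1+z)^\lambda=(1+z^q)^m(1+z)^\rho$ in $\FF_p[[z]]$. The coefficient of $z^{qe}$ in this series is $\binom me$. Thus $S_k$ modulo $p$ is the coefficient of $\prod_jz_j^{qk_j}$ in
\[
 \Phi=\sum_a\prod_j(1+z_j)^{\lambda_j(a)}\in\FF_p[[z_1,\ldots,z_N]].
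\]
Put $F_i=\prod_j(1+z_j)^{v_{ij}}$. If $d$ is a power of $p$, then $1+T+\cdots+T^{d-1}=(T-1)^{d-1}$ in $\FF_p[T]$. Therefore
\[
 \Phi=\prod_{i=1}^s\ \sum_{a_i=0}^{d_i-1}\bigl(F_i^{q/d_i}\bigr)^{a_i}
 =\prod_{i=1}^s\bigl(F_i^{q/d_i}-1\bigr)^{d_i-1}
 =\prod_{i=1}^s(F_i-1)^{q(1-1/d_i)}.
\]
No $F_i-1$ has a constant term, so every monomial of $\Phi$ has degree at least $q\,c(G)>qn$. The monomial $\prod_jz_j^{qk_j}$ has degree at most $qn$, and so its coefficient vanishes.
\end{proof}

\subsection{Fixed loci}

\begin{definition}
Let a finite abelian group $G$ act on a variety $X$, and let $p$ be a prime. An irreducible closed subvariety $Z\subseteq X$ is \emph{$p$-admissible} if it is $G_p$-invariant and the image of $G_p$ in $\Aut(Z)$ has complexity at most $\dim Z$.
\end{definition}

\begin{proposition}\label{prop:fixed}
Let a finite abelian group $G$ act on a projective variety $X$ with $H^i(X,\OO_X)=0$ for all $i>0$. Then every element $g\in G$ of order prime to $p$ fixes some $p$-admissible subvariety pointwise.
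\end{proposition}
\begin{proof}
We may assume that $G=G_p\times\langle g\rangle$. Let $m$ be the order of $g$, and let $R=\ZZ[\mu_m]/(p)$. This ring is nonzero. For $1\ne\zeta\in\mu_m$, the element $1-\zeta$ divides $m$, so it is a unit of $R$. For a $G$-equivariant coherent sheaf $\F$ on $X$, put
\[
 L(\F)=\sum_i(-1)^i\Tr\bigl(g\mid H^i(X,\F)\bigr)\in R.
\]
The function $L$ is additive in exact sequences, and $L(\OO_X)=1$. Let $Z$ be minimal among the $G$-invariant reduced closed subschemes that support an equivariant sheaf $\F$ with $L(\F)\ne0$. Filtering by the powers of the ideal of $Z$, we may assume that $\F$ is an $\OO_Z$-module.

Call two equivariant coherent $\OO_Z$-modules \emph{equivalent} if they are equivariantly isomorphic over a dense invariant open subset $j\colon U\hookrightarrow Z$. Equivalent modules $\F_1,\F_2$ have the same value of $L$. Indeed, both map to the sum of their images in $j_*(\F_1|_U)$, and the kernels and cokernels of these maps are supported on $Z\setminus U$, where $L$ vanishes by minimality. We apply this observation four times.

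First, $\F$ is equivalent to the direct sum of its restrictions to the irreducible components of $Z$. Consider the contribution to $L$ of a $G$-orbit consisting of more than one component. If $g$ moves one of these components, it moves all of them, and the trace is zero. Otherwise they contribute equally and their number is divisible by $p$. Hence some $G$-invariant component contributes a nonzero amount, and $Z$ is irreducible by minimality.

Second, the generic stalk of $\F$ is spanned by $G$-eigenvectors, so it has a $\CC(Z)$-basis of eigenvectors. Thus $\F$ is equivalent to a direct sum of twists $\OO_Z\otimes\theta$ by characters. Since $L(\OO_Z\otimes\theta)=\theta(g)L(\OO_Z)$, we obtain $L(\OO_Z)\ne0$.

Third, suppose that $g$ acts nontrivially on $Z$. Then $Z$ has an eigenfunction with character $\theta$ such that $\theta(g)\ne1$. Multiplication by it makes $\OO_Z\otimes\theta$ equivalent to $\OO_Z$. So $(1-\theta(g))L(\OO_Z)=0$, a contradiction. Hence $g$ fixes $Z$ pointwise.

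Finally, let $\nu\colon\widetilde Z\to Z$ be an equivariant projective resolution. The sheaf $\nu_*\OO_{\widetilde Z}$ is equivalent to $\OO_Z$, and the higher direct images are equivalent to zero. Since $g$ acts trivially on $\widetilde Z$, the Leray spectral sequence gives $\chi(\OO_{\widetilde Z})=L(\OO_Z)\ne0$ in $R$. Theorem~\ref{thm:congruence}, applied to the image of $G_p$ in $\Aut(\widetilde Z)$, shows that $Z$ is $p$-admissible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alldim}]
One implication is Proposition~\ref{prop:existence}. For the other, write $G=G_p\times\langle g\rangle$ with $g$ of order prime to $p$. Passing to an equivariant model, we may assume that $G$ acts faithfully on a smooth projective rationally connected variety $X$ of dimension $n$. By \ref{F:rc} and Proposition~\ref{prop:fixed}, there is a $p$-admissible subvariety $Z$ with $g\in I_Z$. Then $G/I_Z$ is the image of $G_p$ in $\Aut(Z)$. Lemma~\ref{lem:complexity} and \eqref{eq:normal} give
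\[
 c(G)\le c(I_Z)+c(G/I_Z)\le\codim Z+\dim Z=n.\qedhere
\]
\end{proof}

\section{Reflections on Fano varieties}\label{sec:mirrors}
In this section, $G$ is a finite abelian group and $X$ is a $G\QQ$-Fano variety of dimension at least two. We bound the number of divisors fixed by reflections.

\subsection{Mirrors}
A \emph{mirror} is the reduced sum $W$ of a $G$-orbit of prime divisors with nontrivial inertia group. There are finitely many mirrors. Since $G$ is abelian, all components of $W$ have the same inertia group $I_W$, which is cyclic by \eqref{eq:normal}. For a prime $\ell$ dividing $|I_W|$, we call $W$ an \emph{$\ell$-mirror}. Define the positive rational number $\deg W$ by $W\sim_\QQ(\deg W)(-K_X)$.

\begin{lemma}\label{lem:disjoint}
If $W$ and $W'$ are distinct mirrors, then $I_W\cap I_{W'}=\{1\}$.
\end{lemma}
\begin{proof}
The divisors $W$ and $W'$ are ample and $\QQ$-Cartier, and they have no common component. So they meet in codimension two, and $W\cap W'$ contains a smooth point of $X$ by \ref{F:terminal}. The fixed locus of a nontrivial element is smooth at this point, so it cannot contain both divisors.
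\end{proof}

For distinct mirrors $W,W'$, there are unique coprime positive integers $a,a'$ with $a\deg W=a'\deg W'$. We say that $X$ is \emph{saturated} if the divisor $aW-a'W'$ is principal for every such pair.

\begin{lemma}\label{lem:saturation}
There exist a finite abelian group $G'$ surjecting onto $G$ and a saturated $G'\QQ$-Fano variety of the same dimension as $X$.
\end{lemma}
\begin{proof}
For a given pair, choose $m\ge1$ such that $m(aW-a'W')=\dv f$. Then $f$ is an eigenfunction, and Lemma~\ref{lem:lifts} gives a cover $\pi\colon X'\to X$ with a group $G'$ such that $\pi^*(aW-a'W')$ is principal. Since $\pi$ is \'etale in codimension one, we have $K_{X'}=\pi^*K_X$, and $X'$ is terminal by \ref{F:cover}. Since moreover $X'/G'=X/G$, the $G'$-invariant divisors on $X'$ are the pullbacks of the $G$-invariant divisors on $X$, and the mirrors of $X'$ are the pullbacks of the mirrors of $X$. Thus $X'$ is a $G'\QQ$-Fano variety, and the degrees of the mirrors are unchanged. Perform this construction for each pair in turn.
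\end{proof}

\subsection{Characters attached to pairs of mirrors}\label{subsec:characters}
Assume that $X$ is saturated, and let $W_0,\ldots,W_m$ be distinct mirrors. For $i\ne j$, choose a function $f_{ij}$ with
\[
 \dv f_{ij}=a_{ij}W_i-a_{ji}W_j,\qquad a_{ij},a_{ji}>0,\quad\gcd(a_{ij},a_{ji})=1,
\]
and let $\theta_{ij}=\theta_{ji}^{-1}$ be its character. The following properties hold for $g\in G$.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M:outside} If $g$ fixes a point outside $W_i\cup W_j$, then $\theta_{ij}(g)=1$.
\item\label{M:normal} Suppose that $g$ fixes a point of $W_i\setminus W_j$ at which $X$ and $W_i$ are smooth, and acts there on the conormal line of $W_i$ by $\zeta$. Then $\theta_{ij}(g)=\zeta^{a_{ij}}$.
\item\label{M:valuation} Let $k$ be a prime. If $\deg W_j$ has the least $k$-adic valuation among $\deg W_0,\ldots,\deg W_m$, then $k\nmid a_{ij}$ for all $i\ne j$.
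\end{enumerate}
The first two follow by looking at the value and at the leading term of $f_{ij}$ at the fixed point, respectively. The third follows from $a_{ij}\deg W_i=a_{ji}\deg W_j$ and coprimality.

\begin{lemma}\label{lem:count}
Let $X$ be saturated, and let $W_0,\ldots,W_m$ be its $\ell$-mirrors, numbered so that $\deg W_0$ has the least $\ell$-adic valuation. Then the homomorphism
\begin{equation}\label{eq:Theta}
 \Theta=(\theta_{10},\ldots,\theta_{m0})\colon G[\ell]\longrightarrow\mu_\ell^m
\end{equation}
is surjective. In particular, the number of $\ell$-mirrors is at most $\rk G_\ell+1$.
\end{lemma}
\begin{proof}
Let $r_i\in I_{W_i}$ have order $\ell$. For $1\le i,j\le m$, we have $\theta_{i0}(r_j)=1$ if $i\ne j$ by \ref{M:outside}, and $\theta_{i0}(r_i)\ne1$ by \ref{M:normal} and \ref{M:valuation}.
\end{proof}

\section{Groups of large rank}\label{sec:largerank}
In this section, we complete the proof of Theorem~\ref{thm:main}. In Subsections~\ref{subsec:divisors} and~\ref{subsec:curves}, we let $G$ be a finite abelian group, $X$ a saturated $G\QQ$-Fano variety of dimension $n\in\{2,3\}$, and $p$ a prime with $\rk G_p>n$. Proposition~\ref{prop:fixed} applies to $X$ by \ref{F:rc}.

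\subsection{Admissible divisors}\label{subsec:divisors}

\begin{proposition}\label{prop:divisors}
Suppose that $G/G_p$ is noncyclic and that $X$ has no $p$-admissible subvariety of codimension at least two. Then $n=3$ and $G$ has type $(3,3,6,6)$.
\end{proposition}
\begin{proof}
Write $G=G_p\times E$. By Proposition~\ref{prop:fixed}, every nontrivial element of $E$ is a reflection fixing a $p$-admissible prime divisor pointwise. Choose a prime $\ell$ with $\rho=\rk E_\ell\ge2$. The inertia groups of mirrors are cyclic, so distinct subgroups of order $\ell$ have distinct mirrors. Lemma~\ref{lem:count} gives
\[
 1+\ell+\cdots+\ell^{\rho-1}\le\rho+1.
\]
Hence $\ell=\rho=2$, and $p$ is odd. Suppose that $g\in E$ satisfies $g^2\ne1$. The reflections $g\sigma$ with $\sigma\in E[2]$ have the same nontrivial square, so they lie in a single group $I_W$ by Lemma~\ref{lem:disjoint}. This cyclic group then contains $E[2]$, which is impossible. Thus $E$ has type $(2,2)$.

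Let $Z_1,Z_2$ be $p$-admissible prime divisors fixed pointwise by two distinct involutions, and put $N_i=G_p\cap I_{Z_i}$. Since $N_i$ is cyclic, the group $G_p/N_i$ has rank at least $n$, and so
\[
 \tfrac23n\le c(G_p/N_i)\le n-1.
\]
It follows that $n=3$ and that $G_p/N_i$ has type $(3,3,3)$. By Lemma~\ref{lem:disjoint}, we have $N_1\cap N_2=\{1\}$, so $G_p$ has exponent three. Hence $|N_1|\le3$, and $G_p$ has type $(3,3,3,3)$.
\end{proof}

\subsection{Admissible points and curves}\label{subsec:curves}

\begin{lemma}\label{lem:small}
Let $Z\subset X$ be a $p$-admissible subvariety of codimension at least two. Then $n=3$, $p=2$, and the following hold.
\begin{enumerate}
\item We have $\rk G_2=4$, $\rk\Sq(G_2)\le2$, and $\Sq(G_2)\subseteq I_Z$.
\item If $\ell$ is an odd prime and $I_Z[\ell]$ is noncyclic, then $Z$ lies on two $\ell$-mirrors $W,W'$ such that $I_Z[\ell]=I_W[\ell]\times I_{W'}[\ell]$. Both are also $2$-mirrors.
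\item If $Z$ is a point, then it lies on at least four $2$-mirrors.
\end{enumerate}
\end{lemma}
\begin{proof}
If $n=2$, then $Z$ is a smooth point fixed by $G_p$, contrary to $\rk G_p>2$. So $n=3$. If $Z$ is a point, then $G_p\subseteq I_Z$, and all assertions follow from Lemma~\ref{lem:local}(1) with $H=I_Z$.

Let $Z$ be a curve, and put $N=G_p\cap I_Z$. Since $X$ has isolated singularities, we can use the coordinates \eqref{eq:normal}. Thus $\rk N\le2$, and $G_p/N$ is a noncyclic group of complexity at most one. So $p=2$, the group $G_2/N$ has type $(2,2)$, and $\rk N=2$. This gives~(1). Since $\mu_2^2\subseteq N$, each of the planes $\{x_1=0\}$ and $\{x_2=0\}$ lies on a $2$-mirror. If $I_Z[\ell]$ is noncyclic, then it equals $\mu_\ell^2$, which gives~(2).
\end{proof}

\begin{proposition}\label{prop:curves}
Suppose that $X$ has a $p$-admissible subvariety of codimension at least two. Then $n=3$ and $G$ has type $(2,2,d_3,d_4)$ or $(2,6,6,6)$.
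\end{proposition}
\begin{proof}
By Lemma~\ref{lem:small}, we have $n=3$, $p=2$, $\rk G_2=4$, and $\rk\Sq(G_2)\le2$. If $\rk G_\ell\le2$ for all odd primes $\ell$, then $G$ has type $(2,2,d_3,d_4)$. So fix an odd prime $\ell$ with $\rk G_\ell\ge3$. Note that there are at most five $2$-mirrors, by Lemma~\ref{lem:count}.

\smallskip\noindent\textbf{Step 1. We have $\rk G_\ell=3$, and there are at least two $\ell$-mirrors.}
At most five of the fifteen involutions in $G$ are reflections. Apply Proposition~\ref{prop:fixed} to the prime $\ell$ and one of the other involutions. We obtain an $\ell$-admissible point or curve $Z$. Since $\ell$ is odd, Lemma~\ref{lem:small} with $\ell$ in place of $p$ excludes $\rk G_\ell\ge4$.

Some curve is fixed pointwise by a subgroup of type $(\ell,\ell)$. If $Z$ is a point, this is Lemma~\ref{lem:local}(2). If $Z$ is a curve, then the image of $G_\ell$ in $\Aut(Z)$ is cyclic, and we take $Z$ itself. In the coordinates \eqref{eq:normal} along this curve, the subgroup is $\mu_\ell^2$. It is generated by two reflections, whose mirrors are distinct.

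\smallskip\noindent\textbf{Step 2. We have $\ell=3$, and there are four $3$-mirrors.}
Let $W_0,\ldots,W_m$ and $\Theta$ be as in Lemma~\ref{lem:count}, so that $1\le m\le3$ and $\rk\ker\Theta=3-m$. Choose $r_i\in I_{W_i}$ of order $\ell$. We claim the following.
\begin{itemize}[leftmargin=2.4em]
\item[$(*)$] Suppose that $g\in G[\ell]$ lies neither in $\ker\Theta$ nor in any $\langle r_i\rangle$, and that $g$ fixes a $2$-admissible subvariety $Z$ pointwise. Then $\dim Z\le1$, and there are indices $a\ne b$ such that $Z\subseteq W_a\cap W_b$ and $g\in I_Z[\ell]=\langle r_a,r_b\rangle$. Both $W_a$ and $W_b$ are $2$-mirrors.
\end{itemize}
Indeed, $g$ is nontrivial and is not a reflection, so $\dim Z\le1$. We have $\theta_{i0}(g)\ne1$ for some $i$, so $Z$ lies on $W_i$ or on $W_0$ by \ref{M:outside}. Thus $I_Z[\ell]$ contains $g$ and one of $r_i,r_0$. It is noncyclic, and Lemma~\ref{lem:small}(2) proves the claim.

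Regard the subgroups of order $\ell$ in $G$ as the points of $\PP^2(\FF_\ell)$. The points $r_0,\ldots,r_m$ are distinct by Lemma~\ref{lem:disjoint}. By $(*)$ and Proposition~\ref{prop:fixed}, the plane is covered by $\PP(\ker\Theta)$ and the lines $r_ar_b$. These sets contain at most $2\ell+1$ points if $m=1$, at most $3\ell+1$ points if $m=2$, and at most $4\ell-1$ points if $m=3$ and three of the $r_i$ are collinear. All these numbers are less than $\ell^2+\ell+1$.

Hence $m=3$, the map $\Theta$ is bijective, and any three of the $r_i$ generate $G[\ell]$. Each line $r_ar_b$ consists of $r_a$, $r_b$, its intersection with the line through the other two $r_i$, and $\ell-2$ points lying on none of the other five lines. Therefore
\[
 \ell^2+\ell+1=4+3+6(\ell-2),
\]
that is, $(\ell-2)(\ell-3)=0$. So $\ell=3$. For each pair $a\ne b$, fix an element $g_{ab}\in G[3]$ representing the point of the line $r_ar_b$ that lies on none of the other five lines.

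\smallskip\noindent\textbf{Step 3. The group $G_3$ has exponent three.}
Let $1\le i\le3$. The character $\theta_{i0}$ is nontrivial on $G[3]$ and is trivial on the two elements $r_j$ with $j\ne0,i$. So $\theta_{i0}(r_0)\ne1$, and $3\nmid a_{0i}$ by \ref{M:normal}. Raising the $f_{i0}$ to powers prime to three, we obtain eigenfunctions $f_1,f_2,f_3$ with the same divisor of poles. Put $f_0=1$, and let $\psi_i$ be the character of $f_i$. Then $(\psi_1,\psi_2,\psi_3)\colon G[3]\to\mu_3^3$ is bijective, and $f_i/f_j$ is invertible outside $W_i\cup W_j$ for all $i\ne j$.

Suppose that $h\in G$ has order nine. Since $1\ne h^3\in G[3]$, the four numbers $1=\psi_0(h),\psi_1(h),\psi_2(h),\psi_3(h)$ do not lie in a single coset of $\mu_3$. So each coset contains at most three of them. Multiplying $h$ by elements of $G[3]$ moves the last three numbers independently within their cosets, and we can therefore make all four distinct. Then every fixed point of $h$ lies on $W_i\cup W_j$ for all $i\ne j$, as in \ref{M:outside}. By Proposition~\ref{prop:fixed}, the element $h$ fixes a $2$-admissible subvariety $Z$ pointwise. Being irreducible, $Z$ lies on at least three of the $W_i$. Thus $\dim Z\le1$ and $G[3]\subseteq I_Z$, contrary to Lemma~\ref{lem:small}(2).

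\smallskip\noindent\textbf{Step 4. If $k\ne3$ is a prime and $h\in G_k$, then $h^2=1$.}
For each pair $a\ne b$, there is a $2$-admissible subvariety $Z_{ab}$ fixed pointwise by both $g_{ab}$ and $h^2$. For odd $k$, apply Proposition~\ref{prop:fixed} to $g_{ab}h$. For $k=2$, apply it to $g_{ab}$, and use $(*)$ and Lemma~\ref{lem:small}(1). By $(*)$ and the choice of $g_{ab}$, we have $Z_{ab}\subseteq W_a\cap W_b$ and $I_{Z_{ab}}[3]=\langle r_a,r_b\rangle$. In particular, $Z_{ab}$ is contained in neither of the other two $3$-mirrors. Letting $a,b$ vary and using \ref{M:outside}, we obtain
\begin{equation}\label{eq:trivial}
 \theta_{ij}(h^2)=1\qquad\text{for all }i\ne j.
\end{equation}
By $(*)$, all four $W_i$ are $2$-mirrors. So $Z_{ab}$ lies on at most three of the at most five $2$-mirrors, and it is a curve by Lemma~\ref{lem:small}(3).

Choose $j$ such that $\deg W_j$ has the least $k$-adic valuation, and choose $a,b\ne j$. In the coordinates \eqref{eq:normal} at a general point of $Z_{ab}$, the mirrors $W_a$ and $W_b$ are the planes $\{x_1=0\}$ and $\{x_2=0\}$. The element $h^2$ multiplies $x_1$ and $x_2$ by roots of unity whose orders are powers of $k$. By \eqref{eq:trivial}, \ref{M:normal}, and \ref{M:valuation}, these orders are also prime to $k$. Hence $h^2=1$.

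\smallskip
By Steps~3 and~4, we have $G\simeq(\ZZ/2\ZZ)^4\times(\ZZ/3\ZZ)^3$, which has type $(2,6,6,6)$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c(G)\le n$, apply Proposition~\ref{prop:existence}. Conversely, let $G$ act faithfully on a rationally connected variety $X$ of dimension $n\le3$. We prove that $c(G)\le n$ by induction on $n$. For $n=1$, the group $G$ embeds into $\operatorname{PGL}_2(\CC)$, so it is cyclic or of type $(2,2)$. For $n\ge2$, replace $X$ by a model given by \ref{F:mmp}.

Suppose first that there is a fibration $X\to B$ as in \ref{F:mmp}, and put $N=\ker(G\to\Aut(B))$. Then $N$ acts faithfully on a general fiber and $G/N$ acts faithfully on $B$. Both varieties are rationally connected and have positive dimension less than $n$. Lemma~\ref{lem:complexity} and induction give $c(G)\le c(N)+c(G/N)\le n$.

Now let $X$ be a $G\QQ$-Fano variety. By Lemmas~\ref{lem:saturation} and~\ref{lem:complexity}, we may assume that $X$ is saturated. It is still rationally connected by \ref{F:rc}. If $\rk G\le n$, then $c(G)\le n$. Otherwise choose a prime $p$ with $\rk G_p>n$. If $G/G_p$ is cyclic, then $c(G)\le n$ by Corollary~\ref{cor:alldim}. If it is not, then Propositions~\ref{prop:divisors} and~\ref{prop:curves} show that $n=3$ and that $G$ has type
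\[
 (3,3,6,6),\qquad(2,6,6,6),\qquad\text{or}\qquad(2,2,d_3,d_4).
\]
The complexity equals three in the first two cases and is less than three in the last.
\end{proof}

\end{document}
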